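# The quartic law for critically tilted ferromagnets: optimal rates and a sharp Lee–Yang gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méliot and Nikeghbali showed that a critical Gaussian tilt turns the residue of $L^1$-mod-Gaussian convergence into a limiting density. We prove a non-asymptotic, second-order form of their theorem. For every non-Gaussian Lee–Yang variable, the Kolmogorov distance from the rescaled tilt to the quartic law is comparable to $\kappa_6/|\kappa_4|^{3/2}$, with absolute constants. To control this ratio, we prove that the first Lee–Yang zero of every finite Ising ferromagnet is at least $\frac23\chi^{-3/2}$, and that the constant $\frac23$ is optimal. As a consequence we identify the limit law of the Curie–Weiss perturbation of the critical Ising model in every dimension $d\ge5$, which Camia, Jiang and Newman left open. The exact order of convergence is $L^{-(d-4)/2}$.

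## 1. Introduction

Let $X$ be a real random variable with entire moment generating function, and let $t>0$. Put
$$\psi(z)=e^{-tz^2/2}\,\mathbb E e^{zX}.$$
If $\psi\in L^1(\mathbb R)$, put $f=\psi/\int_{\mathbb R}\psi$. The *tilt* of $X$ with parameter $t$ is the variable $Y$ with law proportional to $e^{x^2/2t}\,\mathbb P(X\in dx)$.

We write $d_K$ for the Kolmogorov distance. Let $q$ be the probability density proportional to $e^{-x^4/12}$, with distribution function $Q$ and moments $\nu_k$.

### 1.1 Previous results

**The limit theorem.** The main theorem of Méliot and Nikeghbali [MN, Theorem 6] concerns sequences for which $t_n\to\infty$ and $\psi_n\to\psi$ locally uniformly, all these functions being integrable. It says that $Y_n/t_n$ converges in law to the density proportional to $\psi$ if and only if $\psi_n\to\psi$ in $L^1$. They verify this condition for independent spins, recovering the Ellis–Newman theorem [EN], and for the Ising chain.

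**Rates.** For the classical Curie–Weiss model, [MN] obtain $d_K\le 11n^{-1/2}$ for large $n$. The order $n^{-1/2}$ is due to Chatterjee–Shao [CS] and Eichelsbacher–Löwe [EL]. General single-spin laws are treated in [SZ] and non-uniform bounds in [TT]. In these Curie–Weiss results, $X$ is a sum of independent variables.

**Interacting spins.** Camia, Jiang and Newman [CJN2] took for $X$ the magnetization of the nearest-neighbour Ising model in a box of $\mathbb Z^d$ with free boundary conditions, and $t=\operatorname{Var}X$. They proved the quartic limit for small $\beta$. Their argument extends, without a rate, to each fixed $\beta<\beta_c$, because the first Lee–Yang zero then stays away from the origin (Jiang–Newman [JN], building on Ott [O]).

At $\beta=\beta_c$ and $d\ge4$, they showed that subsequential limits have, up to scaling, densities proportional to
$$e^{-\kappa x^4}\prod_j(1+x^2/a_j^2)\,e^{-x^2/a_j^2}.\tag{1}$$
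They left the limit undetermined and mentioned a mixture of two Gaussians as a possible candidate.

**The first Lee–Yang zero.** Borgnia, Chung and Shapiro [BCS] proved that in $d=2$ the first zero has order $(\beta_c-\beta)^{15/8}$ in the infinite-volume limit. For $d\ge5$ their method gives a lower bound that is conditional on a mixing estimate and corresponds to the exponent $(d+2)/4$.

### 1.2 New results

The first result is a quantitative form of [MN, Theorem 6] under a bound in a strip.

**Theorem 1.** *Let $b\ge1$ and suppose that $K_b:=\sup_{|y|\le b}\int_{\mathbb R}|f(x+iy)|\,dx$ is finite. Then, with $C$ absolute,*
$$\sup_{x\in\mathbb R}\Big|\mathbb P(Y/t\le x)-\int_{-\infty}^xf+\frac{f'(x)}{2t}\Big|\le C\Big(\frac{\|f\|_{L^\infty(\mathbb R)}}{bt}+\frac{K_b}{t^2}\Big).$$

Call $X$ a *Lee–Yang variable* if it is symmetric, $\mathbb Ee^{\varepsilon X^2}<\infty$ for some $\varepsilon>0$, and all zeros of $\mathbb Ee^{zX}$ are purely imaginary. In this class no convergence or integrability hypothesis is needed, and the error is determined on both sides.

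**Theorem 2.** *Let $X$ be a non-Gaussian Lee–Yang variable with cumulants $\kappa_k$. Its tilt $Y$ with parameter $\kappa_2$ is well defined. Set*
$$a=(|\kappa_4|/2)^{1/4},\qquad s=\frac{\kappa_2}{a},\qquad t=\frac{\kappa_2}{a^2},\qquad \rho=\frac{\kappa_6}{240\,a^6}.$$
*Then $1/t\le18\rho$, and there are absolute constants $c,C>0$ such that*
$$c\rho\le d_K(Y/s,Q)\le C\rho.\tag{2}$$
*Moreover, let $U(x)=\int_0^x(u^2-\nu_2)q(u)\,du$. As $\rho\to0$, uniformly in $x$ and $X$,*
$$\mathbb P(Y/s\le x)=Q(x)+3\rho\,U(x)+\Big(\frac1{6t}-\rho\Big)x^3q(x)+o(\rho).\tag{3}$$

For the classical Curie–Weiss model, $t=\sqrt n$ and $\rho=1/(15\sqrt n)$. Hence $\sqrt n\,d_K$ converges to $\sup_x|U(x)/5+x^3q(x)/10|$. This is numerically about $0.048$, against the bound $11$ in [MN].

Now let $V$ be a set of $N$ vertices with arbitrary couplings $J_{uv}\ge0$. Let $\langle\cdot\rangle$ be the measure on $\{\pm1\}^V$ with weights $\exp\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v$. The magnetization $M=\sum_u\sigma_u$ is a Lee–Yang variable [LY]. Let $\alpha_1$ be the first positive zero of $h\mapsto\langle e^{ihM}\rangle$, and set
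$$G_{uv}=\langle\sigma_u\sigma_v\rangle,\quad \chi_u=\sum_vG_{uv},\quad \chi=\max_u\chi_u,\quad \bar\chi=\frac1N\sum_u\chi_u,\quad B=\max_u\sum_vG_{uv}^2.$$
In the next two theorems, $Y$ and $s$ are those of Theorem 2 for $X=M$.

**Theorem 3.** *For every finite Ising ferromagnet,*
$$\tfrac23\,\chi^{-3/2}\le\alpha_1\le\sqrt{6B}\;\bar\chi^{-3/2},\tag{4}$$
*and $\frac23$ cannot be replaced by a larger constant. With absolute constants,*
$$c\,\frac{\bar\chi}{\sqrt{BN}}\le d_K(Y/s,Q)\le C\,\frac{\chi^3}{\bar\chi^2}\sqrt{\frac BN}.\tag{5}$$

**Theorem 4.** *Consider the nearest-neighbour Ising model on $V\subset\mathbb Z^d$ with coupling $\beta$ and free boundary conditions.*

1. *If $d\ge1$ and $\beta<\beta_c$, then $d_K(Y/s,Q)\asymp|V|^{-1/2}$ for all finite nonempty $V$. The constants depend only on $d$ and $\beta$.*
2. *Let $d\ge5$, $V=\Lambda_L=\{-L,\dots,L\}^d$ and $\Theta=\min\{L^2,(\beta_c-\beta)^{-1}\}$. Uniformly in $L\ge1$ and $0\le\beta\le\beta_c$,*
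$$d_K(Y/s,Q)\asymp\Theta\,L^{-d/2},\qquad \alpha_1\asymp\Theta^{-3/2}.$$

At $\beta_c$ in dimension $d\ge5$, the limit is therefore the quartic law, the product in (1) is empty, and the rate is of exact order $L^{-(d-4)/2}$. Letting $L\to\infty$ at fixed $\beta<\beta_c$ shows that the Lee–Yang gap has order $(\beta_c-\beta)^{3/2}$. We do not settle the case $d=4$, $\beta=\beta_c$ of the question in [CJN2].

## 2. Proof of Theorem 1

We use the Gaussian transform of [EN] and the contour shift of [MN, §4]. Let $\hat f(\xi)=\int e^{i\xi x}f(x)\,dx$. By Fubini's theorem,
$$\int e^{i\xi x}\psi(x)\,dx=\sqrt{2\pi/t}\;\mathbb E e^{(X+i\xi)^2/2t}.$$
Hence
$$\mathbb Ee^{i\xi Y/t}=\hat f(\xi)\,e^{\xi^2/2t}.\tag{6}$$

The function $f$ is integrable over the strip $|\operatorname{Im}z|\le b$. Its integrals over vertical segments of the strip therefore tend to zero along suitable sequences going to $\pm\infty$. Shifting the contour gives
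$$|\hat f(\xi)|\le K_be^{-b|\xi|}.$$
Fourier inversion gives $\|f''\|_\infty\le CK_b$. Cauchy's formula on unit circles gives $f',f''\in L^1(\mathbb R)$, so $f'$ vanishes at $\pm\infty$.

Let $H(x)=\int_{-\infty}^xf-f'(x)/2t$. This function has bounded variation and limits $0$ and $1$ at $\mp\infty$. The Fourier transform of $H'$ is $\hat f(\xi)(1+\xi^2/2t)$. Esseen's smoothing inequality [P, Ch. V], with cutoff $bt$, gives
$$\sup_x|\mathbb P(Y/t\le x)-H(x)|\le C\int_{-bt}^{bt}\frac{|\hat f(\xi)|}{|\xi|}\Big(e^{\xi^2/2t}-1-\frac{\xi^2}{2t}\Big)d\xi+\frac{C\|H'\|_\infty}{bt}.$$
We have $e^u-1-u\le u^2e^u/2$ for $u\ge0$, and $\xi^2/2t\le b|\xi|/2$ on the range of integration. So the integrand is at most $K_b|\xi|^3e^{-|\xi|/2}/(8t^2)$. Finally, $\|H'\|_\infty\le\|f\|_\infty+CK_b/t$. ∎

## 3. Proof of Theorem 2

As in [CJN2], we start from Newman's factorization [N]:
$$\mathbb Ee^{zX}=e^{\lambda z^2}\prod_j(1+z^2/\alpha_j^2),\qquad \lambda\ge0,\quad 0<\alpha_1\le\alpha_2\le\cdots,\quad \sum_j\alpha_j^{-2}<\infty.$$
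The product is nonempty because $X$ is not Gaussian. Comparing coefficients gives
$$\kappa_2\ge2\sum_j\alpha_j^{-2},\qquad \kappa_4=-12\sum_j\alpha_j^{-4},\qquad \kappa_6=240\sum_j\alpha_j^{-6}.\tag{7}$$

Put $c_j=(a\alpha_j)^{-2}$. Then $\sum c_j\le t/2$, $\sum c_j^2=1/6$ and $\sum c_j^3=\rho$. In particular $c_j\le1$ and $\rho\le1$. Cauchy–Schwarz and the inequality $c_j\le c_1$ give
$$\frac1{18t}\le\rho\le\frac1{6a^2\alpha_1^2}.\tag{8}$$

We apply Theorem 1 to $X/a$ with parameter $t$. Its tilt is $Y/a$, and $at=s$. Its residue is
$$\psi(z)=\prod_j(1+c_jz^2)e^{-c_jz^2},\qquad\text{with}\qquad \frac{\psi'(z)}{\psi(z)}=-2z^3\sum_j\frac{c_j^2}{1+c_jz^2}.\tag{9}$$

**Step 1: uniform bounds in strips.** For real $x$ let
$$\Sigma(x)=x^4\sum_j\frac{c_j^2}{1+c_jx^2}\ge\frac{x^4}{6(1+x^2)}\ge\frac{x^2-1}{6}.$$
For $u\ge0$ we have $-u^2/2\le\log(1+u)-u\le-u^2/(2(1+u))$. Hence
$$e^{-x^4/12}\le\psi(x)\le e^{-\Sigma(x)/2}\le e^{(1-x^2)/12}.\tag{10}$$
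So $Y$ is well defined, $\int\psi$ lies between two positive absolute constants, and $\|f\|_\infty\le C$.

For complex $w$, $|1+w|^2\le\exp(2\operatorname{Re}w+|w|^2)$. Therefore
$$|\psi(z)|\le e^{|z|^4/12}\qquad(z\in\mathbb C).\tag{11}$$
If $|y|\le b$ and $|x|\ge16b$, then (9) gives $|\psi'/\psi|(x+iy)\le4\Sigma(x)/|x|$. Integrating vertically,
$$|\psi(x+iy)|\le\psi(x)\,e^{\Sigma(x)/4}\le e^{(1-x^2)/24}.$$
Using (11) for $|x|\le16b$, we get $K_b\le C(b)$, where $C(b)$ depends only on $b$.

**Step 2: expansion.** Let $R(x)=\log\psi(x)+x^4/12$. The alternating Taylor bounds for $\log(1+u)$, together with $\sum c_j^4\le\rho^{4/3}$, give
$$0\le R(x)\le\frac{\rho x^6}3,\qquad \Big|R(x)-\frac{\rho x^6}3\Big|\le\frac{\rho^{4/3}x^8}4.$$
By (10) and $0\le e^R-1-R\le R^2e^R/2$,
$$\psi(x)=e^{-x^4/12}\Big(1+\frac{\rho x^6}3\Big)+O\big(\rho^{4/3}e^{-x^2/13}\big).$$
After normalization,
$$f(x)=q(x)\Big(1+\frac\rho3(x^6-\nu_6)\Big)+O\big(\rho^{4/3}e^{-x^2/13}\big).\tag{12}$$
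By (9), $f'(x)=-f(x)\big(x^3/3+O(\rho|x|^5)\big)$. So $f'(x)=-x^3q(x)/3+O(\rho)$ uniformly in $x$.

The identity $(x^3q)'=3x^2q-x^6q/3$ gives $\nu_6=9\nu_2$ and
$$\frac13\int_{-\infty}^x(u^6-\nu_6)q(u)\,du=3U(x)-x^3q(x).$$
By Theorem 1 and (8), the remainder in (3) is thus at most
$$C\rho^{4/3}+C\rho/b+C(b)\rho^2\qquad\text{for every }b\ge1.$$
Taking $b=1$ proves the upper bound in (2). Letting $\rho\to0$ and then $b\to\infty$ proves (3).

**Step 3: lower bound.** We have $\nu_2=\sqrt{12}\,\Gamma(3/4)/\Gamma(1/4)>1$, so $U(1/2)\le-\frac38q(1/2)$. By (8), $1/(6t)-\rho\le2\rho$. The two correction terms in (3) therefore sum to at most $-\frac78\rho\,q(1/2)$ at $x=1/2$. This proves the lower bound in (2) for $\rho\le\rho_0$, where $\rho_0>0$ is absolute.

It remains to exclude a sequence with $\rho\ge\rho_0$ and $d_K(Y/s,Q)\to0$. By (8), (11) and Montel's theorem, we may assume that $1/t\to v<\infty$ and that $\psi\to\psi_\infty$ locally uniformly on $\mathbb C$. By (10), the convergence also holds in $L^1(\mathbb R)$. By (6), $\psi_\infty$ is proportional to the density of $Q*\mathcal N(0,v)$.

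Suppose $v>0$, and let $g_v$ be the density of $\mathcal N(0,v)$. Then
$$(q*g_v)''(0)=-\frac1{3v}\int x^4q(x)g_v(x)\,dx<0,$$
whereas $\psi_\infty''(0)=0$. So $v=0$ and $\psi_\infty(z)=e^{-z^4/12}$. The coefficient of $z^6$ in $\psi$ is $\rho/3$, so $\rho\to0$. This is a contradiction. ∎

**Remark.** If $\rho\to0$ along a sequence, Step 2 shows that $X/a$ converges in the $L^1$-mod-Gaussian sense of [MN]. Also, (6) and (12) give $\mathbb E(Y/s)^2=\nu_2+O(\rho)$. So normalizing $Y$ by its standard deviation, as in [CJN2], only rescales the limit.

## 4. The Lee–Yang gap

We prove the lower bound in (4) by a differential inequality in an imaginary field.

### 4.1 Notation

For $A\subseteq V$ and $\mathbf h\in\mathbb R^V$, let
$$Z_A(\mathbf h)=\sum_{\sigma\in\{\pm1\}^A}\exp\Big(\sum_{\{u,v\}\subseteq A}J_{uv}\sigma_u\sigma_v+i\sum_{u\in A}h_u\sigma_u\Big),\qquad Z_\emptyset=1.$$
These functions are real, by spin-flip symmetry. Let $\Omega$ be the open set on which all of them are positive; it contains $0$. On $\Omega$, with $\partial_x=\partial/\partial h_x$, define
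$$F_A=-\log Z_A,\qquad m^A_x=\partial_xF_A,\qquad \gamma^A_{xy}=\partial_x\partial_yF_A.$$
These derivatives vanish when an index lies outside $A$. For the normalized complex weights on $A$, the mean of $\sigma_x$ is $im_x^A$ and the covariance of $\sigma_x$ and $\sigma_y$ is $\gamma^A_{xy}$.

Since $\partial_u^2Z_A=-Z_A$ for $u\in A$,
$$\partial_um^A_u=\gamma^A_{uu}=\mathbf 1_{u\in A}+(m_u^A)^2.\tag{13}$$

### 4.2 Two expansions

Formula (14) below is the usual conditioning on a cluster in a duplicated system. It appears for imaginary fields in [CJN3, Lemma 1]. We prove it together with a variant, (15).

**Lemma 5.** *There are numbers $k_{xy}(S)\ge0$ and $l_{zu}(S)\ge0$, independent of $\mathbf h$, such that the following hold on $\Omega$ for $x,y\in A$ and distinct $z,u\in A$:*
$$\gamma^A_{xy}=\sum_{S:\ x,y\in S\subseteq A}w_{xy}(S),\qquad w_{xy}(S):=k_{xy}(S)\,\frac{Z_{A\setminus S}^2}{Z_A^2},\tag{14}$$
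$$m^A_z-m_z^{A\setminus u}=\sum_{S:\ z\in S\subseteq A\setminus u}p(S)\,m_u^{A\setminus S},\qquad p(S):=l_{zu}(S)\,\frac{Z_{A\setminus S}\,Z_{A\setminus(S\cup u)}}{Z_A\,Z_{A\setminus u}}.\tag{15}$$

*Proof.* For two configurations $\sigma,\sigma'$, write
$$e^{J_{vv'}(\sigma_v\sigma_{v'}+\sigma'_v\sigma'_{v'})}=1+g_{vv'}.$$
Then $g_{vv'}=0$ whenever $\sigma$ and $\sigma'$ agree at exactly one of $v,v'$.

The quantity $Z_A^2\gamma^A_{xy}$ is the sum of $\frac12(\sigma_x-\sigma'_x)(\sigma_y-\sigma'_y)$ against the product of the two Boltzmann weights on $A$. Expand $\prod(1+g_{vv'})$ as a sum over edge sets $\omega$, and let $S$ be the vertex set of the component of $x$ in $\omega$.

A nonzero term has $\sigma'_x=-\sigma_x$, and hence $\sigma'=-\sigma$ on all of $S$. The field therefore cancels on $S$. The sum over the edges inside $S$ is
$$\Phi_S(\sigma)=\sum_{\omega:\ (S,\omega)\text{ connected}}\ \prod_{vv'\in\omega}\big(e^{2J_{vv'}\sigma_v\sigma_{v'}}-1\big).$$
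This is an even polynomial in the spins of $S$ with nonnegative coefficients. No edge of $\omega$ leaves $S$, and the sum over the remaining edges restores the two Boltzmann weights on $A\setminus S$.

If $y\notin S$, the contribution vanishes, because $\sum_{\sigma_S}\sigma_x\Phi_S=0$. This proves (14) with
$$k_{xy}(S)=2\sum_{\sigma_S}\sigma_x\sigma_y\Phi_S(\sigma)\ge0.$$

For (15), take $\sigma$ on $A$ and $\sigma'$ on $A\setminus u$. The sum of $\sigma_z-\sigma'_z$ against the two weights equals $iZ_AZ_{A\setminus u}(m^A_z-m_z^{A\setminus u})$. Expand only the edges inside $A\setminus u$, and let $S$ be the component of $z$. Again $\sigma'=-\sigma$ on $S$. Since $\Phi_S$ is even, the sum over the spins of $S$ is
$$2\sum_{\sigma_S}\sigma_z\Phi_S(\sigma)\exp\Big(\sigma_u\sum_{v\in S}J_{uv}\sigma_v\Big)=\sigma_u\,l_{zu}(S),$$
where
$$l_{zu}(S)=2\sum_{\sigma_S}\sigma_z\Phi_S(\sigma)\sinh\Big(\sum_{v\in S}J_{uv}\sigma_v\Big)\ge0.$$
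The remaining sum, including the factor $\sigma_u$, equals $i\,m_u^{A\setminus S}Z_{A\setminus S}Z_{A\setminus(S\cup u)}$. This proves (15). ∎

### 4.3 An identity and an inequality

Fix $A$, and put $\delta_u(S)=m_u^A-m_u^{A\setminus S}$. By (14),
$$\partial_uw_{xy}(S)=2\delta_u(S)\,w_{xy}(S).\tag{16}$$

**Lemma 6.** *On $\Omega$, for $x,y,u\in A$,*
$$\sum_Sw_{xy}(S)\big(\mathbf 1_{u\in S}+\delta_u(S)^2\big)=\gamma^A_{xu}\gamma^A_{uy}.\tag{17}$$

*Proof.* We compute $\partial_u^2\gamma^A_{xy}$ in two ways. By (13),
$$\partial_u\delta_u=\mathbf 1_{u\in S}+2m^A_u\delta_u-\delta_u^2.$$
Hence (16) gives
$$\partial_u^2\gamma^A_{xy}=\sum_Sw_{xy}(S)\big(4\delta_u^2+2\partial_u\delta_u\big)=2\sum_Sw_{xy}(S)\big(\mathbf 1_{u\in S}+\delta_u^2\big)+2m_u^A\,\partial_u\gamma^A_{xy}.$$
On the other hand, applying $\partial_x\partial_y$ to (13) gives
$$\partial_u^2\gamma^A_{xy}=2\gamma^A_{xu}\gamma^A_{uy}+2m^A_u\,\partial_u\gamma^A_{xy}.$$
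Comparing the two expressions proves (17). ∎

Let $h_*$ be the least $h>0$ such that $Z_A(h\mathbf 1)=0$ for some $A\subseteq V$. Then $0<h_*\le\alpha_1$, and $h\mathbf 1\in\Omega$ for $0\le h<h_*$.

**Lemma 7.** *At $\mathbf h=h\mathbf 1$ with $0\le h<h_*$, all the $\gamma^A_{xy}$ and $m^A_x$ are nonnegative. Moreover, for $z,u\in A$,*
$$m_z^A-m_z^{A\setminus u}\le m_u^A\,\gamma^A_{uz}.\tag{18}$$

*Proof.* By (14), $\gamma^A_{xy}\ge0$. Hence
$$m_x^A(h\mathbf 1)=\int_0^h\sum_y\gamma^A_{xy}(r\mathbf 1)\,dr\ge0.\tag{19}$$
Now (15) shows that $m^A_z$ is nondecreasing in $A$.

If $z=u$, then (18) follows from $\gamma^A_{uu}\ge1$. If $z\ne u$, differentiate (15) in $h_u$. We have $\partial_up(S)=p(S)\big(m^A_u-m_u^{A\setminus S}\big)$, so (13) yields
$$\gamma^A_{uz}=\sum_Sp(S)\big(1+m^A_um_u^{A\setminus S}\big)\ge\sum_Sp(S).$$
Inserting this and $m_u^{A\setminus S}\le m_u^A$ in (15) proves (18). ∎

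### 4.4 Proof of the lower bound in (4)

For $0\le h<h_*$, define
$$\Gamma(h)=\max_{A\subseteq V,\ x\in A}\ \sum_y\gamma^A_{xy}(h\mathbf 1),\qquad \mu(h)=\int_0^h\Gamma(r)\,dr.$$
The function $\Gamma$ is at least $1$. It is locally Lipschitz, being a maximum of finitely many smooth functions. Griffiths' inequality gives $\Gamma(0)=\chi$, and (19) gives $m_x^A\le\mu$.

Remove the vertices of $S$ from $A$ one at a time, and apply (18) at each step. This gives
$$\sum_z\delta_z(S)\le|S|\,\mu\,\Gamma.$$
By (17),
$$\sum_Sw_{xy}(S)\,|S|\le\sum_u\gamma^A_{xu}\gamma^A_{uy}.$$
Combining these two bounds with (16),
$$\frac d{dh}\sum_y\gamma^A_{xy}(h\mathbf 1)=2\sum_{y,S}w_{xy}(S)\sum_z\delta_z(S)\le2\mu\Gamma\sum_{u,y}\gamma^A_{xu}\gamma^A_{uy}\le2\mu\Gamma^3.$$

Hence $\Gamma'\le2\mu\Gamma^3$ almost everywhere. Since $\mu'=\Gamma$, the function $1/\Gamma+\mu^2$ is nondecreasing. Thus $1\ge(\chi^{-1}-\mu^2)\mu'$, and integration gives
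$$h\ge\frac{\mu(h)}\chi-\frac{\mu(h)^3}3\qquad(0\le h<h_*).\tag{20}$$

Suppose that $h_*<\frac23\chi^{-3/2}$. By (20), $\mu$ never takes the value $\chi^{-1/2}$ on $[0,h_*)$, so it stays below this value. Then
$$\frac d{dh}F_A(h\mathbf 1)=\sum_xm^A_x\le N\chi^{-1/2}$$
for every $A$. So every $Z_A(h_*\mathbf 1)$ is positive, which contradicts the definition of $h_*$. Therefore $\alpha_1\ge h_*\ge\frac23\chi^{-3/2}$. ∎

### 4.5 Optimality of the constant

Take $J_{uv}=\beta/N$ for all pairs, with $0<\beta<1$. We use two classical facts about this model as $N\to\infty$ (see [E]):

- $\chi=\kappa_2/N\to(1-\beta)^{-1}$.
- For real $z$, the function $g_N(z)=N^{-1}\frac d{dz}\log\langle e^{zM}\rangle$ converges to the unique solution $g(z)$ of $g=\tanh(\beta g+z)$.

Suppose that $\alpha_1\ge r$ along a subsequence. The factorization in Section 3 gives $|g_N(z)|\le\chi|z|/(1-|z|^2/r^2)$ for $|z|<r$. By Vitali's theorem, $g$ extends analytically to this disc, where it satisfies
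$$g'\,\big(1-\beta(1-g^2)\big)=1-g^2.$$
The real function $u(h)=-ig(ih)$ on $[0,r)$ therefore satisfies $u(0)=0$ and
$$u'\,(1-\beta-\beta u^2)=1+u^2.$$
The bracket cannot vanish, so $0\le u<u_*:=\sqrt{(1-\beta)/\beta}$. Hence, for every $h<r$,
$$h=\int_0^{u(h)}\frac{1-\beta-\beta v^2}{1+v^2}\,dv\le\int_0^{u_*}(1-\beta-\beta v^2)\,dv=\frac23\,\frac{(1-\beta)^{3/2}}{\sqrt\beta}.$$
It follows that $\limsup_N\alpha_1\chi^{3/2}\le\frac23\beta^{-1/2}$. Letting $\beta\uparrow1$ proves optimality. ∎

## 5. The fourth cumulant and the rest of Theorem 3

Lower bounds of the following kind, in terms of the bubble diagram, go back to [A] and [AF]. We need a version for arbitrary finite graphs, and we prove it by a second-moment argument.

**Lemma 8.** *For every finite Ising ferromagnet,*
$$|\kappa_4|\ge\frac1B\sum_u\chi_u^4\ge\frac{N\bar\chi^4}B.$$

*Proof.* Work with $A=V$ at $\mathbf h=0$. There all $m_u$ and $\delta_u$ vanish, and $\gamma^V=G$. Let $W(S)=\sum_{x,y\in S}w_{xy}(S)$. Summing (17) over $x$ and $y$ gives
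$$\sum_{S\ni u}W(S)=\chi_u^2.\tag{21}$$

Next apply $\partial_v^2$ to (17) at $0$. By the computations in the proof of Lemma 6, at $0$ we have
$$\partial_v^2w_{xy}(S)=2\cdot\mathbf 1_{v\in S}\,w_{xy}(S),\qquad \partial_v\gamma^V_{xu}=0,\qquad \partial^2_v\gamma^V_{xu}=2G_{xv}G_{vu}.$$
Also $\partial_v^2(w_{xy}\delta_u^2)=2w_{xy}(\partial_v\delta_u)^2\ge0$ at $0$. Hence
$$\sum_{S\ni u,v}w_{xy}(S)\le G_{uv}\,(G_{xv}G_{uy}+G_{xu}G_{vy}).$$
(This is a form of a known random-current bound; see [ADC, Appendix A].) Summing over $x$ and $y$,
$$\sum_{S\ni u,v}W(S)\le2\chi_u\chi_vG_{uv}.\tag{22}$$

Let $\kappa_2(V\setminus S)$ be the zero-field variance of the magnetization in the model on $V\setminus S$, and put $D(S)=\kappa_2-\kappa_2(V\setminus S)$. Sum (14) over $x$ and $y$, and differentiate twice along $h\mathbf 1$ at $0$. This gives
$$|\kappa_4|=\frac{d^4}{dh^4}F_V(h\mathbf 1)\Big|_{h=0}=2\sum_SW(S)D(S).\tag{23}$$

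Ding, Song and Sun [DSS, Corollary 1.3] proved that, in a ferromagnet with arbitrary real fields, the covariance of two spins is at most their zero-field correlation. Given $\sigma_S$, the spins in $V\setminus S$ form such a model. So $\operatorname{Var}(M\mid\sigma_S)\le\kappa_2(V\setminus S)$. By the law of total variance, for every function $T$ of $\sigma_S$,
$$D(S)\ge\big\langle\,\mathbb E[M\mid\sigma_S]^2\,\big\rangle\ge2\langle MT\rangle-\langle T^2\rangle.$$
Taking $T=\theta\sum_{u\in S}\chi_u\sigma_u$ gives
$$D(S)\ge2\theta\sum_{u\in S}\chi_u^2-\theta^2\sum_{u,v\in S}\chi_u\chi_vG_{uv}.$$
Insert this in (23), and use (21) and (22):
$$\frac{|\kappa_4|}2\ge2\theta\sum_u\chi_u^4-2\theta^2\sum_{u,v}\chi_u^2\chi_v^2G_{uv}^2\ge(2\theta-2\theta^2B)\sum_u\chi_u^4.$$
The choice $\theta=1/(2B)$ proves the first inequality. The second is Jensen's inequality. ∎

*End of the proof of Theorem 3.* By (7), $|\kappa_4|\le6\kappa_2/\alpha_1^2$. Since $\kappa_2=N\bar\chi$, Lemma 8 gives $\alpha_1^2\le6B\bar\chi^{-3}$. This completes (4).

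By (8) and the lower bound in (4),
$$\frac{a^2}{18N\bar\chi}\le\rho\le\frac{3\chi^3}{8a^2}.$$
Lemma 8 gives $a^2\ge\bar\chi^2\sqrt{N/(2B)}$. Substituting this in both bounds and applying (2) proves (5). ∎

## 6. Proof of Theorem 4

Let $\chi_\infty(\beta)$ be the infinite-volume susceptibility.

**Part 1.** For $\beta<\beta_c$, $\chi_\infty(\beta)$ is finite [ABF]. By Griffiths' inequalities,
$$1\le\bar\chi\le\chi\le\chi_\infty(\beta),\qquad 1\le B\le\chi.$$
The claim follows from (5).

**Part 2.** Let $d\ge5$. All constants below depend only on $d$. We use the following published results.

- **(a)** At $\beta_c$, the infinite-volume two-point function is of order $(1+|x-y|)^{2-d}$. The upper bound is the infrared bound ([FSS]; see [ADC] for the pointwise form). The lower bound is due to Duminil-Copin and Panis [DP].
- **(b)** Given (a), there is $K>1$ such that, at $\beta_c$ in $\Lambda_{Kn}$ with free boundary conditions, $G_{xy}\ge c|x-y|^{2-d}$ for all distinct $x,y\in\Lambda_n$ and all $n$ [CJN1, Theorem 1].
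- **(c)** For $\beta<\beta_c$, $\chi_\infty(\beta)\le C/(\beta_c-\beta)$ [A].
- **(d)** Lebowitz' inequality [Le]: $\langle\sigma_x\sigma_y\sigma_u\sigma_v\rangle-G_{xy}G_{uv}\le G_{xu}G_{yv}+G_{xv}G_{yu}$.

By (a), (c) and Griffiths' inequalities, $B\le C$ and $\chi\le C\Theta$. In view of (4) and (5), it remains to show that $\bar\chi\ge c\Theta$.

Write $\bar\chi_\ell(\beta)$ for the value of $\bar\chi$ in $\Lambda_\ell$. By (b), and by $\bar\chi_\ell\ge1$ for bounded $\ell$, there is $c_0>0$ such that
$$\bar\chi_\ell(\beta_c)\ge c_0\ell^2\qquad(\ell\ge1).$$
By (d) and (a), for $\beta\le\beta_c$,
$$\frac d{d\beta}\bar\chi_\ell(\beta)\le\frac2{|\Lambda_\ell|}\sum_{uv\text{ edge of }\Lambda_\ell}\chi_u\chi_v\le C\ell^4.$$
So there is $\varepsilon\in(0,1]$ such that $\bar\chi_\ell(\beta)\ge c_0\ell^2/2$ whenever $0\le(\beta_c-\beta)\ell^2\le\varepsilon$.

Take $\ell=\lfloor\sqrt{\varepsilon\Theta}\rfloor$. It satisfies this condition, and $\ell\le L$. If $\ell=0$, then $\bar\chi_L\ge1>\varepsilon\Theta$. Otherwise, disjoint translates of $\Lambda_\ell$ inside $\Lambda_L$ cover at least a fraction $2^{-d}$ of its vertices. Griffiths' inequalities then give
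$$\bar\chi_L(\beta)\ge2^{-d}\,\bar\chi_\ell(\beta)\ge c\Theta.$$

Thus $B\asymp1$ and $\bar\chi\asymp\chi\asymp\Theta$. Both claims now follow from (4) and (5). ∎
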